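\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\IZ{\mathbb Z}\def\IT{\mathbb T}\def\IE{\mathbb E}\def\IP{\mathbb P}
\def\IC{\mathbb C}\def\cH{\mathcal H}\def\cV{\mathcal V}\def\sA{\mathsf A}
\def\wt{\widetilde}\def\ve{\varepsilon}
\DeclareMathOperator{\capa}{cap}

\begin{document}
\begin{center}
{\bf THE TOTAL VARIATION DISTANCE BETWEEN RANDOM WALK\\ ON A DISCRETE CYLINDER AND RANDOM INTERLACEMENTS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Simple random walk on $(\IZ/N\IZ)^d\times\IZ$, $d\ge2$, is run for a time of order $N^{2d}$. We compare its vacant set with that of random interlacements whose level follows the vertical local time of the walk, without sprinkling. The comparison takes place on an arbitrary set that stays away from the faces of a fundamental domain and may extend over heights of order $N^d$. Up to a polynomially small error, the total variation distance has the order of the $\ell^2$-norm of the normalized capacities of the horizontal slabs of the set, truncated at $1$. For instance, the approximation holds on a box exactly when its side is $o(N)$, and on a vertical segment of length $N^d$ exactly when $d\ge4$.
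\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Sznitman proved in \cite{Sz1} that when simple random walk on a discrete cylinder runs for a time of order $N^{2d}$, the set it leaves vacant in finitely many windows of fixed size converges in distribution. The limits are vacant sets of the random interlacements of \cite{Sz2}, at levels given by a Brownian local time. In this article the windows are replaced by a general set depending on $N$, and weak convergence by total variation. We find the order of the distance, and with it a necessary and sufficient condition for the approximation to hold.

We begin with the set-up. Let $d\ge2$, $\IT=(\IZ/N\IZ)^d$ and $E=\IT\times\IZ$. Under $P$, the walk $X=(Y,Z)$ starts uniformly on $\IT\times\{0\}$ and jumps across each edge at rate $1$. The time spent by $Z$ at $z$ up to time $t$ is $L^z_t$. We fix $\alpha,\rho>0$ and $\delta,\kappa\in(0,1)$, and set
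\begin{equation}
T=\alpha N^{2d},\quad h=[\kappa N],\quad
\mathcal C=\{(y,z)\in\IZ^{d+1}:\ |y|_\infty\le\tfrac12(1-\delta)N,\ |z|\le\rho N^d\}.
\end{equation}
The column $\mathcal C$ is also viewed as a subset of $E$. Write $\ell=(L_T^{jh})_{j\in\IZ}$. Let $f$ be the function on $\IZ$ that is affine between successive multiples of $h$, with
\begin{equation}\label{f}
f(jh)=(L^{jh}_T/N^d)^{1/2}\vee N^{-2d},\quad\text{and put } u=f^2 .
\end{equation}
Give each edge $\{(y,z),(y',z')\}$ of $\IZ^{d+1}$ the conductance $f(z)f(z')$. The lower cutoff in \eqref{f} only serves to make this network transient. Given $\ell$, let $\cV^f$ be the vacant set of random interlacements at level $1$ on the network, see \cite{Te,LS}. Its law is determined by
\begin{equation}
\IP[F\subseteq\cV^f\,|\,\ell]=\exp\{-\capa^f(F)\},\quad F\text{ finite},
\end{equation}
where $\capa^f$ is the capacity for these conductances. We write $\capa$ when $f\equiv1$. A constant $u$ gives the usual vacant set, at level $2(d+1)u$ in the normalization of \cite{Sz1}. For $K\subseteq\mathcal C$ we define
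\begin{align}
\Delta(K)&=d_{TV}\big((\ell,\,K\setminus X_{[0,T]}),\ (\ell,\,K\cap\cV^f)\big),\\
\sigma(K)&=\frac1{N^{d-1}}\Big(\sum_{i\in\IZ}\capa\big(K\cap\{iN\le z<(i+1)N\}\big)^2\Big)^{1/2}.
\end{align}
Our main result is the following.

\begin{theorem}\label{main}
For large $N$, all $K\subseteq\mathcal C$ and any $\ve>0$,
\begin{equation}\label{upper}
\Delta(K)\le C\sigma(K)+CN^{-c}\quad\text{and}\quad\Delta(K)\le C(\ve)N^\ve\sigma(K).
\end{equation}
There is $\kappa_0(d)>0$ such that, when $\kappa\le\kappa_0(d)$, one also has
\begin{equation}\label{lower}
\Delta(K)\ge c\,(\sigma(K)\wedge1)-CN^{-c}.
\end{equation}
For such $\kappa$ and any sequence $K_N\subseteq\mathcal C$, $\Delta(K_N)\to0$ if and only if $\sigma(K_N)\to0$.
\end{theorem}

For fixed windows the theorem gives the rate $N^{1-d+\ve}$, and it implies Theorem 0.1 of \cite{Sz1}, see Remark \ref{recover}. For $M$ boxes of side $r\le N$ in different slabs, the criterion reads $M(r/N)^{2(d-1)}\to0$. In particular one box may have any side $o(N)$. Since squares are summed, $K$ may have capacity $N^{3(d-1)/2-\ve}$, which far exceeds that of a box of side $N$. For $K=\{0\}\times[-\rho N^d,\rho N^d]$, $\sigma(K)^2$ has order $N^{3-d}$ when $d\ge3$, and $N/\log^2N$ when $d=2$. Thus the trace on this line is asymptotically that of an interlacement exactly when $d\ge4$.

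The convergence of \cite{Sz1} was extended to other bases in \cite{Wi}. Growing windows have been treated by couplings in which the trace is dominated by, or dominates, an interlacement at a slightly different level. We refer to \cite{Sz3,Sz4,Be,LLW} for the cylinder and to \cite{CT} for macroscopic boxes in the torus. These couplings give inclusions and do not bound $\Delta(K)$. The closest results without a change of level are those of de Bernardini, Gallesco and Popov. They compare in total variation the occupation fields of a Markov chain and of an i.i.d.\ sequence \cite{BGP1}, and deduce a decoupling inequality for interlacements \cite{BGP2}.

Let us explain the criterion and the proof. A slab is crossed about $N^{d-1}$ times, and each crossing hits $K$ with probability about $p=\capa(K\cap\text{slab})/N^{d-1}$. Binomial and Poisson counts are then at Hellinger distance of order $p$, and squared Hellinger distances add over independent coordinates. The difficulty is that the slabs are not independent, and that both $\ell$ and $T$ are prescribed.

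We cut the walk at regeneration times, using the splitting idea of \cite{Nu}. The Poincar\'e inequality then reduces Poisson approximation to a comparison of the walk with its Palm versions. This use of the inequality goes back to \cite{KHJ} for sums of integer variables, and Palm couplings are classical in Stein's method, see \cite{CX}. The key step is a coupling that inserts a prescribed piece of path while keeping $\ell$ fixed. It reverses portions of the path, in the spirit of the switchings used for random graphs \cite{Wo}, and it alters the path only at a few places chosen at random. This randomness yields the extra factor $p$ that turns a sum of capacities into a sum of squares. For the lower bound we construct a quadratic statistic of the vacant set whose mean under $P$ is controlled by martingales. Its mean for interlacements differs by a multiple of a lattice constant, which we show is never zero.

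Section 1 collects notation and three lemmas on Poisson approximation. Section 2 introduces the regeneration blocks. Section 3 contains the coupling and shows, in Proposition \ref{poisson}, that the blocks are close to a Poisson process. Section 4 compares this process with interlacements and proves \eqref{upper}. Section 5 proves \eqref{lower}.

Constants $c,C$ are positive and may change from line to line. They depend only on $d,\alpha,\rho,\delta,\kappa$ and on an exponent $\theta\in(0,1/100]$ that is fixed throughout. The letter $\Lambda$ stands for a quantity $(\log N)^C$, with the same convention. A quantity is \emph{negligible} if it is $O(N^{-a})$ for every $a$. We always take $N$ large.

\section{Notation and some useful facts}

We write $n=N^{d-1}$, $q_t$ for the transition probabilities of the free walks on $\IZ$, $\IZ^d$ and $\IZ^{d+1}$, $q^\IT_t$ for those of $Y$, and $g=\int_0^\infty q_t\,dt$ for the Green function of $\IZ^{d+1}$. Standard heat kernel and Green function estimates, see \cite{LL}, are used without comment. We also use Khasminskii's lemma: if an additive functional has jumps at most $a$, and mean at most $a$ from every starting point, then it has exponential tails on the scale $a$.

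The Hellinger distance between finite measures is $\cH(\lambda,\lambda')=\|\sqrt{d\lambda}-\sqrt{d\lambda'}\|_2$. It decreases under Markov kernels. Its square is homogeneous, jointly convex, and at most the total mass of $|\lambda-\lambda'|$. For probabilities, $d_{TV}\le\cH$ and $\cH^2\le\chi^2$, where $\chi^2=\int(d\lambda/d\lambda')^2d\lambda'-1$. Let $\Pi_\mu$ be the law of the Poisson process with intensity $\mu$. With $D_w\Phi(\eta)=\Phi(\eta+\delta_w)-\Phi(\eta)$, the Poincar\'e inequality \cite[Chapter 18]{LP} states that under $\Pi_\mu$
\begin{equation}\label{poincare}
{\rm Var}\,\Phi\le\IE\int(D_w\Phi)^2\mu(dw).
\end{equation}

\begin{lemma}\label{palm}
Let $\eta$ be a point process on a finite set with law $\IP$, and $\IC_w=\IE[\eta(w)1\{\eta-\delta_w\in\cdot\}]$. Then $\cH^2(\IP,\Pi_\mu)\le2\sum_w\cH^2(\IC_w,\mu(w)\IP)$.
\end{lemma}
\begin{proof}
By continuity assume $\mu>0$. For $\Phi=(d\IP/d\Pi_\mu)^{1/2}$, the left side is $2(1-\IE\Phi)\le2{\rm Var}\,\Phi$. Since $(\eta(w)+1)\Pi_\mu(\eta+\delta_w)=\mu(w)\Pi_\mu(\eta)$, the right side of \eqref{poincare} is the stated sum.
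\end{proof}

\begin{lemma}\label{add}
Let $\zeta$ be a bounded point process on a finite set, with factorial moment measures $\zeta^{(m)}$. Let $\eta$ be independent with law $\Pi_\mu$. The $\chi^2$-divergence of $\eta+\zeta$ from $\eta$ is $\sum_{m\ge1}\|\zeta^{(m)}\|^2/m!$, where $\|\zeta^{(m)}\|^2=\sum\zeta^{(m)}(w_1,\dots,w_m)^2/\prod_i\mu(w_i)$.
\end{lemma}
\begin{proof}
In terms of falling factorials, the density is the average over $\zeta$ of $\prod_w(\eta(w))_{\zeta(w)}\mu(w)^{-\zeta(w)}$. Square it, and use that $\IE[(\xi)_a(\xi)_b]=\sum_k(a)_k(b)_k\,\mu^{a+b-k}/k!$ when $\xi$ is Poisson with mean $\mu$.
\end{proof}

The third lemma says that erasing a few randomly chosen sets costs little.

\begin{lemma}\label{erase}
Let $(\eta_b)$ be finitely many independent random sets, $\pi_b=\IP[\eta_b\ne\emptyset]<1$ and $\beta_b=(1-\pi_b)^{-2}-1$. An independent random procedure makes $J\le J_0$ successive picks, each of which designates at most two indices. Assume that, given the history, the next pick designates a so far undesignated $b$ with probability at most $\varrho_b$, and that $4J_0^2\max_b\varrho_b\beta_b\le1$. Let the procedure replace some of the designated $\eta_b$ by $\emptyset$. The $\chi^2$-divergence of the new family from the old one is at most $2\,\IE[J]^2\sum_b\varrho_b^2\beta_b$.
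\end{lemma}
\begin{proof}
Erasing the indices in a set $S$ gives the density $\prod_{b\in S}1\{\eta_b=\emptyset\}/(1-\pi_b)$. Hence $1+\chi^2\le\IE\prod_{b\in S\cap S'}(1-\pi_b)^{-1}$, where $S,S'$ are the designated sets of two independent runs. Fix $S'$, put $\epsilon=\sum_{b\in S'}\varrho_b\beta_b\le1/(2J_0)$, and let $R_i$ be the product after $i$ picks of the first run. Since $ab-1\le(a^2-1)+(b^2-1)$ for $a,b\ge1$, each pick multiplies $R_i$ by a factor with conditional mean at most $1+\epsilon$. As $R_i$ increases,
\[
\IE[R_J-1]\le\epsilon\,\IE\sum_{i<J}R_i\le\epsilon\big(\IE J+J_0\IE[R_J-1]\big).
\]
So $\IE[R_J-1]\le2\epsilon\,\IE J$. Finally, the mean of $\epsilon$ is at most $\IE[J]\sum_b\varrho_b^2\beta_b$.
\end{proof}

We call the height $jh$ \emph{level $j$}, and set $n_j=L^{jh}_T/h$ and $S_j=[(j-1)h,(j+1)h]$. The profile $\ell$ is \emph{regular} if for all $j$
\begin{equation}\label{regular}
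n_j\le n\log N\quad\text{and}\quad|\sqrt{n_j}-\sqrt{n_{j+1}}|\le\log^2N .
\end{equation}

\begin{lemma}
The probability that $\ell$ is not regular is negligible. Moreover
\begin{equation}\label{small}
P[0<n_j\le s]\le Cs/n\quad\text{for all $j$ and }s\ge1 .
\end{equation}
\end{lemma}
\begin{proof}
Local times have Gaussian tails on the scale $\sqrt T$, which gives the first bound in \eqref{regular}. Measure local time at level $j$ in units of $h$. The passages from $j$ to $j+1$ and to $j-1$ then occur as independent Poisson processes of rate $1$. Off a negligible event their numbers are $n_j+O(\log N(\sqrt{n_j}+\log N))$ for all $j$. The numbers of passages from $j$ to $j+1$ and back differ by at most one, and the second bound follows. For \eqref{small}, note that $P[L^0_t\le\lambda]\le C\lambda/\sqrt t$ for $\lambda\ge1$. The hitting time of $z\neq0$ has density $|z|q_t(z)/t\le C/t$, and we integrate over this time.
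\end{proof}

A level $j$ is \emph{good} if $n_j\ge N^\theta$, and \emph{near} if it lies within $N^{\theta/4}$ of a good level. For regular $\ell$ and near $j$, we have $n_j\ge N^\theta/2$ and
\begin{equation}\label{flat}
n_v/n_j=1+O(\Lambda|v-j|/\sqrt{n_j})\quad\text{for }|v-j|\le N^{\theta/3}.
\end{equation}

Given $K\ne\emptyset$, write $\sigma=\sigma(K)$, $K_j=K\cap\{|z-jh|<h\}$, $K^g=\bigcup_{j\text{ good}}K_j$ and
\begin{equation}
p_j=\capa(K_j)/n,\qquad\wt p_j=\sum_ve^{-c_1|v-j|}p_v,\qquad\bar p=\frac1n\sum_jp_j .
\end{equation}
Here $c_1>0$ is small, depending on $\theta$. Both $\sum p_j^2$ and $\sum\wt p_j^{\,2}$ have order $\sigma^2$. There are $O(n)$ non-zero $p_j$, each at least $c/n$, so
\begin{equation}\label{pbar}
cn^{-2}\le\bar p\le C\min\{\sigma n^{-1/2},\sigma^2\}.
\end{equation}
In proving \eqref{upper} we may assume $\sigma\le\sigma_0$, where $\sigma_0$ is a small constant chosen after $c_1$.

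Let $D_i$, $i=0,1,2$, be the cube of side $(1-\delta+i\delta/3)N$ centered at $0$, in $\IZ^d$ or in $\IT$. Fix a cube $\sA\subseteq\IT$ of side at least $cN$, at distance at least $cN$ from $D_2$. On $K_j\times K_j$, the function $g$ is comparable to the Green function killed at time $N^2$, and to the one killed outside $D_2\times[(j-2)h,(j+2)h]$. Two bounds follow. First, the capacity of $K_j$ relative to this box is at most $Cnp_j$. By the Dirichlet principle,
\begin{equation}\label{relcap}
\text{the $f$-capacity of $K_j$ relative to $D_2\times\IZ$ is at most }Cnp_j\max_{|z-jh|\le2h+1}u(z).
\end{equation}
Second, by counting the time spent in $K_j$, weighted with its equilibrium measure,
\begin{equation}\label{hit}
\text{a walk started uniformly on any }\IT\times\{z\}\text{ hits $K_j$ by time $N^2$ with probability at most }Cp_j .
\end{equation}

The \emph{tilted walk}, on $\IZ^{d+1}$ or on $E$, jumps from $(y,z)$ to a neighbor $(y',z')$ at rate $f(z')/f(z)$. It is reversible with respect to $u$. Its horizontal component is free and independent of the vertical one. Up to time $t$, its density with respect to the free walk is
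\begin{equation}\label{RN}
\frac{f(Z_t)}{f(Z_0)}\exp\Big\{-\int_0^tV(Z_s)\,ds\Big\},\qquad V(z)=\frac{f(z+1)+f(z-1)}{f(z)}-2 .
\end{equation}
The potential $V$ vanishes off the levels. Under the intensity measure of the interlacement defining $\cV^f$, pieces of trajectory occur at the same rate as for the two-sided stationary tilted walk under the measure $u$.

\section{Some auxiliary results on regeneration blocks}

A \emph{step} of $Z$ runs from its arrival at a level $j$ to its arrival at level $j\pm1$. It consists of a \emph{sojourn}, which ends with the last visit to $jh$, and of a \emph{crossing} of the edge $\{j,j\pm1\}$. The local time $\tau$ of the sojourn, in units of $h$, is exponential with parameter $2$ and independent of the direction. Given the directions and local times, all sojourns and crossings are independent. Their laws are compatible with time reversal.

A crossing is \emph{eligible} if its duration $t$ lies in $[3N^2,4N^2]$ and its heights $a,a'$ at times $N^2$ and $t-N^2$ lie in the middle third between its two levels. These times cut it into a first, a middle and a last part. Let $y_0,\dots,y_3$ be the positions of $Y$ at the times $0,N^2,t-N^2,t$. We \emph{mark} an eligible crossing, using an independent coin, with probability
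\begin{equation}\label{mark}
\frac{c_0\,1\{y_1,y_2\in\sA,\ Y\text{ avoids $D_2$ during the middle part}\}}
{N^{3d+1}\,q^\IT_{N^2}(y_0,y_1)\,q'_{t-2N^2}(y_1,y_2)\,q^\IT_{N^2}(y_2,y_3)\,q''_{t-2N^2}(a,a')}\,.
\end{equation}
Here $q'$ is the kernel of $Y$ killed on $D_2$, and $q''$ is that of $Z$ killed on the levels. The denominator lies between two positive constants, and we choose $c_0$ so that \eqref{mark} is at most $1/2$. Integrating \eqref{mark} gives the following facts.

Given the vertical path of the crossing, the probability of a mark does not depend on $y_0$. Hence the marks are i.i.d.\ and independent of the directions and local times. Their probability is at least $c$.

For a marked crossing, the vertical first part, the vertical last part and $t/N^2-3$ are independent, and the last variable is uniform on $[0,1]$. Given the vertical path and $y_0$, the points $y_1,y_2,y_3$ are independent and uniform on $\sA,\sA,\IT$. They are joined by bridges, of which the middle one avoids $D_2$.

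For an unmarked crossing, the horizontal path has a density in $[1/2,2]$ with respect to the free walk. In both cases the horizontal law has density at most $C$, preserves the uniform distribution, and is compatible with time reversal.

A \emph{block} $b$ is the piece of $Z$ between the middle parts of two successive marked crossings. It \emph{meets} the levels at the ends of its crossings, the two marked ones included. Its \emph{size} $|b|$ is the number of these crossings, plus the local times of its sojourns, plus its duration divided by $N^2$. Sizes of other pieces of path are defined in the same way. Let $\eta_b\subseteq K$ be the trace left by $X$ during $b$. Given the $\sigma$-field $\mathcal Z$ generated by $Z$ and the marks, the $\eta_b$ are independent. The law of $\eta_b$ depends only on $b$ and is unchanged when $b$ is reversed. We define $\pi_b$ and $\beta_b$ from this law as in Lemma \ref{erase}.

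Cut the $i$-th step, which starts from a level $j$ and has duration $t_i$, into consecutive windows of length $N^2$, the last one being shorter. Pair its vertical path with a free stationary horizontal walk, and let $\Theta_i$ be the sum over the windows of the probability of hitting $K$. Put $s_i=1+\tau_i+t_i/N^2+\Theta_i/p_j$, with $0/0=0$.

\begin{lemma}\label{steps}
Given the earlier steps, $e^{cs_i}$ has mean at most $C$. Given $\mathcal Z$, the $i$-th step hits $K$ with probability at most $C\Theta_i$, and
\begin{equation}\label{empty}
1-\pi_b\ge\exp\Big\{-C\sum_{i\text{ \rm meeting }b}\Theta_i\Big\}.
\end{equation}
\end{lemma}
\begin{proof}
Only $K_j$ can be hit during the step. The probability of hitting $K_j$, given $Z$, is a subadditive function of the time interval. By \eqref{hit}, its mean on a window and its jumps are at most $Cp_j$, from any starting height. Stop each time it has accumulated $2Cp_j$. Markov's inequality shows that each further stop occurs within the window with conditional probability at most $1/2$. So each term of $\Theta_i$ has an exponential tail on the scale $p_j$. Since $\tau_i$ and $t_i/N^2$ have exponential tails as well, the first claim follows. The second holds because $Y$ is uniform at the start of the step and has a bounded density during it.

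For \eqref{empty}, divide $b$ into cells of duration between $N^2$ and $10N^2$, without cutting an eligible crossing or one of the two extreme parts of $b$. In each cell the horizontal path has a density with respect to the free walk lying between $c1\{\text{it ends in }\sA\}$ and $C$. Let $\pi_k$ be the hitting probability in the $k$-th cell for a free stationary horizontal walk. Then $\sum\pi_k\le2\sum\Theta_i$.

We follow, cell by cell, a sub-probability of horizontal paths that avoid $K$. We maintain two properties of the law of the current position, once normalized: its density with respect to the uniform law is at most $C'$, and it gives mass at least $c'$ to $\sA$. If $\pi_k$ is below a small constant $\epsilon_0$, we remove the paths that hit $K$. This costs a fraction at most $CC'\pi_k$ of the mass. If $\pi_k\ge\epsilon_0$, we keep only the paths that start and end in $\sA$ and avoid $D_2$. This keeps a fraction at least $cc'\ge e^{-C\pi_k}$. In both cases the bounds on $q_t^\IT$ restore the two properties, with constants that do not depend on $C',c'$ if $\epsilon_0$ is small enough. Multiplying the fractions gives \eqref{empty}.
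\end{proof}

Let $\|b\|\ge|b|$ be the sum of the $s_i$ over the steps meeting $b$. It has an exponential tail, uniformly given the path before its first step. By \eqref{empty} and $\sigma\le\sigma_0$,
\begin{equation}\label{beta}
\pi_b\le\beta_b\le C\wt p_v\,e^{3c_1\|b\|}\quad\text{for each level $v$ met by }b .
\end{equation}

The \emph{word} $\omega$ is the sequence of sojourns and crossings, with their marks, lying strictly between the first marked crossing and the last one completed before $T$. We erase the middle parts of its marked crossings. The two remaining pieces of $Z_{[0,T]}$ are the \emph{ends}, and $\mathcal G$ is the $\sigma$-field generated by $\ell$ and the ends. The blocks \emph{of the word} are those with both marked crossings in $\omega$. Let $M$ be the number of marked crossings in $\omega$, and $\xi$ the sum of their variables $t/N^2-3$. Since the total duration is $T$, $\xi$ is determined by the word and the ends.

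We call the word \emph{good}, and otherwise \emph{bad}, if the following hold for suitable fixed constants.
\begin{itemize}
\item[(i)] $\ell$ is regular. The ends and all blocks, sojourns and crossings have size at most $\log^2N$.
\item[(ii)] For near $v$, there are $n_v+O(\Lambda\sqrt{n_v})$ crossings from $v$ to each of $v\pm1$, and at least $cn_v$ sojourns at $v$ with $\tau\ge1/2$. If a subword has $m$ crossings of a given edge in a given direction, at least $cm-\Lambda$ of them are marked.
\item[(iii)] $\beta_b\le N^{\theta/2}$ for all $b$, and $\sum_{b\text{ meeting }v}|b|^2\beta_b\le C\wt p_vn_v$ for near $v$.
\item[(iv)] $M\ge cn^2$ and $|\xi-M/2|\le\Lambda\sqrt M$.
\end{itemize}

\begin{lemma}\label{good}
The word is bad with probability at most $CN^{-20d}$.
\end{lemma}
\begin{proof}
Properties (i), (ii) and (iv) follow from Chernoff bounds for i.i.d.\ sums and union bounds over polynomially many events. With the stated probability, all blocks satisfy $\|b\|\le C\log N$, where $C$ does not depend on $c_1$. We take $c_1$ so small that then $e^{6c_1\|b\|}\le N^{\theta/2}$. Apply Bernstein's inequality to the blocks of even rank and of odd rank separately. Off a negligible event, the sum of $e^{5c_1\|b\|}$ over the blocks starting from level $v'$ is at most $Cn_{v'}+\Lambda N^{\theta/2}$, for all $v'$. A block meeting $v$ starts within distance $\|b\|$ of $v$. So (iii) follows from \eqref{beta} and \eqref{flat}.
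\end{proof}

\section{The coupling of the walk with its Palm versions}

In this section we condition on $\mathcal G$, assume that $\ell$ is regular, and replace $K$ by $K^g$. This can only decrease $\pi_b$ and $\beta_b$.

A block $B$ is described by the levels $j_0,\dots,j_{r+1}$ joined by its crossings $e_0,\dots,e_r$, by the local times $\tau_1,\dots,\tau_r$, and by the remaining path data. Let $\nu(dB)$ be the product of counting measure, Lebesgue measure and the conditional law of the remaining data, restricted to the event that exactly $e_0$ and $e_r$ are marked. By \eqref{RN}, this conditional law is the same for the tilted walk on $E$, marked by the rule \eqref{mark}. Under the stationary measure $u$, blocks of the tilted walk therefore occur at the rate
\begin{equation}\label{nuf}
\nu^f(dB)=\sqrt{n_{j_0}n_{j_{r+1}}}\,\exp\Big\{-\sum_{i=1}^r\tau_i\,\frac{\sqrt{n_{j_i-1}}+\sqrt{n_{j_i+1}}}{\sqrt{n_{j_i}}}\Big\}\,\nu(dB).
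\end{equation}
Where the cutoff in \eqref{f} is active, $n_v$ is to be read as $N^du(vh)/h$.

Let $\eta$ be the point process of the non-empty traces of those blocks of the word that have size at most $\log^2N$. Let $\Pi^f$ be the law of the same object for a Poisson process of blocks with intensity $\nu^f$. Write $\IP^*$ for the law given $\mathcal G$.

\begin{proposition}\label{poisson}
$\IE\big[\cH^2(\IP^*\circ\eta^{-1},\Pi^f);\ \ell\text{ regular}\big]\le C\sigma^2+\Lambda\bar p$.
\end{proposition}

We first describe $\IP^*$. We may assume that the ends satisfy (i), so the local times of the word are $n_v^\circ=n_v-O(\Lambda)$. For an edge $e=\{v,v+1\}$, let $k_e$ be the number of its upward crossings in the word, and put $\bar k_e=\sqrt{n_vn_{v+1}}$. The vector $k$ determines the number $m_v$ of sojourns at $v$, and $m_v=k_{\{v-1,v\}}+k_{\{v,v+1\}}+O(1)$. Let $\lambda_k$ be the following law on words. The sequence of levels is uniform given $k$ and its endpoints. The local times at each level are uniform on the simplex with total $n_v^\circ$. The remaining data are independent with their conditional laws. Integrating out the erased middle parts gives
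\begin{equation}\label{Pstar}
\IP^*=\Psi\sum_k{\sf p}(k)\,\lambda_k,\qquad\Psi(\omega)={\rm const}\cdot\varphi_M(\xi),
\end{equation}
where $\varphi_M$ is the density of a sum of $M$ uniform variables on $[0,1]$, and ${\sf p}$ is a probability.

To identify ${\sf p}$, note that the last departure from a level other than the final one points towards the final level. The other departures can be ordered freely. So the number of level sequences is a product of binomial coefficients with upper entries $m_v-1$. The simplex at $v$ has volume $(n^\circ_v)^{m_v-1}/(m_v-1)!$. Hence ${\sf p}$ is a product measure, whose factors satisfy
\begin{equation}\label{ratio}
\frac{{\sf p}_e(k+1)}{{\sf p}_e(k)}=\frac{n^\circ_vn^\circ_{v+1}}{(k+O(1))(k+O(1))}\,.
\end{equation}
Richter's local limit theorem \cite{Ri} gives, for $M\ge cn^2$ and $|\xi-M/2|\le\Lambda\sqrt M$,
\[
\varphi_M(\xi)=\sqrt{6/(\pi M)}\;e^{-6(\xi-M/2)^2/M}\big(1+O(\Lambda/n)\big).
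\]
Consequently,
\begin{equation}\label{psi}
\text{changing $M$ and $\xi$ by at most $\Lambda$ in a good word multiplies $\Psi$ by }1+O(\Lambda/n).
\end{equation}

Fix a block $B$ with $|B|\le\log^2N$ and $\pi_B>0$, and put $j=j_0$. All levels within $\Lambda$ of $j$ are near. An \emph{occurrence} of $(j_0,\dots,j_{i+1})$ in a word is a list $e_0,\dots,e_i$ of consecutive crossings that follow these levels, read forwards or backwards. The sojourns between them are called \emph{inner}. Weight $\lambda_k$ by the counting measure on occurrences of $(j_0,\dots,j_{r+1})$, and condition the occurrence to be $B$ or its reversal. We call the resulting law $\lambda^B_k$.

We call $k$ \emph{typical} if $|k_e-\bar k_e|\le\Lambda\sqrt{n_j}$ for the edges within $|B|+2$ of $j$. Here $\Lambda$ is so large that the vector $k$ of a good word stays typical under shifts of size $C|B|$.

\begin{lemma}\label{surgery}
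Let $s=(s_e)$ be an integer vector carried by the edges adjacent to levels met by $B$, with $\sum|s_e|\le C|B|$. There are two random procedures with the following properties. The first turns a word with counts $k$, through a sequence of words, into a word with counts $k+s$ and a distinguished copy of $B$. The second goes the opposite way.
\begin{itemize}
\item[\rm(a)] For typical $k$, start them from $\lambda_k$ and from $\lambda^B_{k+s}$. The law of the first sequence has density $1+O(\Lambda/n_j)$ with respect to that of the second sequence read backwards.
\item[\rm(b)] Each procedure makes successive picks, and a pick designates at most two blocks of the initial word. Every undesignated block, other than the distinguished one, survives unchanged up to reversal.
\item[\rm(c)] Let the initial word be good. Off a negligible event there are at most $\Lambda$ picks, and all pieces removed or created have size at most $\Lambda$. Stop the procedure when this fails. Then the number $J$ of picks has mean at most $C|B|$. In the notation of Lemma \ref{erase}, one can take $\varrho_b=C|b|/n_j$ if $b$ meets a level within $|B|+2$ of $j$, and $\varrho_b=0$ otherwise.
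\end{itemize}
\end{lemma}

\begin{proof}
We describe four operations, each with its inverse.

\smallskip\noindent\emph{1. Attaching a crossing.} Suppose an occurrence $e_0,\dots,e_{i-1}$ is distinguished, and let $v=j_i$. Call a crossing $e$ of $\{v,j_{i+1}\}$ \emph{admissible} if it lies outside the occurrence, and if $e$ and $e_{i-1}$ both arrive at $v$ or both leave $v$. Pick an admissible $e$ uniformly. Reverse the part of the word strictly between the two sojourns at $v$ adjacent to $e_{i-1}$ and to $e$. Now $e_i=e$ extends the occurrence. The inverse operation \emph{releases} $e_i$. It picks uniformly a non-inner sojourn at $v$, and reverses the part between it and the sojourn separating $e_{i-1}$ from $e_i$.

These are mutually inverse bijections between words with an occurrence and a choice. They preserve $k$, the local times, and the weight under $\lambda_k$. There are $k_{\{v,j_{i+1}\}}+O(|B|)$ choices for attaching, and $m_v+O(|B|)$ for releasing. The two operations thus pass between the laws for occurrences of lengths $i$ and $i+1$, up to a density $1+O(|B|/n_j)$. They also show that the expected numbers of these occurrences have ratio
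\begin{equation}\label{count}
\big(1+O(|B|/n_j)\big)\,k_{\{v,j_{i+1}\}}/m_v .
\end{equation}
For $i=0$ we simply pick a crossing of $\{j_0,j_1\}$ uniformly, calling all of them admissible, and the inverse forgets it.

\smallskip\noindent\emph{2. Attaching a marked crossing.} Pick an admissible crossing uniformly, and redraw it conditionally on being marked. Then forget it, pick uniformly among the marked admissible crossings, and attach that one. Marks are i.i.d., so the first pick produces the law weighted by the counting measure on marked admissible crossings. The second pick preserves this law. The inverse releases the crossing and forgets it. It then picks a marked admissible crossing uniformly, and redraws it without conditioning. Because of this second pick, the inverse does not alter the block on the outer side of the released crossing, unless that block happens to be picked.

\smallskip\noindent\emph{3. Setting the inner local times.} We give them prescribed values, and the inverse draws them from their law given the occurrence. At each level, the total local time of the $m$ non-inner sojourns must then pass between two values $L'<L$, in one direction or the other.

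To go from $L$ to $L'$, lay the local times on $[0,L]$ in uniformly random order. Move each division point in $(L',L]$ to an independent uniform point of $[0,L']$. To go from $L'$ to $L$, lay them on $[0,L']$ in uniformly random order. Move each division point, independently with probability $1-L'/L$, to a uniform point of $(L',L]$. In both cases, assign the new intervals at random to the sojourns whose intervals were altered, and redraw these sojourns given their new local times. Division points are i.i.d.\ uniform, so both recipes give the same coupling of the uniform laws on the two simplices.

The first recipe picks sojourns uniformly, one by one, until their local times exceed $L-L'$. It then makes at most as many picks with probabilities proportional to local time. The second picks a uniformly distributed set of sojourns. Its cardinality is at most $1+2H$, with $H$ binomial with parameters $m-1$ and $1-L'/L$.

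\smallskip\noindent\emph{4. Changing $k_e$ by one, for $e=\{v,v+1\}$.} Consider occurrences of $(v,v+1,v,v+1)$ whose two inner local times vanish. Contracting such an occurrence to a single crossing gives exactly the law $\lambda_k$ with a uniformly chosen crossing of $e$, when the counts before contraction are $k+1_e$. To lower $k_e$, we build such an occurrence by operations 1 and 3, and replace it by a fresh crossing. To raise $k_e$, we pick a crossing of $e$ uniformly, replace it by a fresh occurrence, and apply the inverses of 3 and 1.

\smallskip
The first procedure shifts $k$ by $s$ using operation 4. It attaches $e_0$ by operation 2, then $e_1,\dots,e_{r-1}$ by operation 1, and $e_r$ by operation 2. It sets the inner local times to those of $B$. Finally it replaces the inner sojourns, the crossings $e_1,\dots,e_{r-1}$ and the inward parts of $e_0,e_r$ by those of $B$. This last step leaves the outward parts alone, which is correct because the two parts of a marked crossing are independent. The second procedure redraws the same data from their conditional laws, and applies the inverse operations in the opposite order. There are $O(|B|)$ operations, and (a) follows.

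A picked sojourn or crossing designates the blocks of the initial word that meet it. A reversal only affects the blocks containing the two sojourns at which it is made. Each sojourn or crossing that is affected or redrawn is new, or lies in the distinguished block, or has been picked, or was adjacent to a crossing when that crossing was picked. In the last case, either the adjacency is the original one or the sojourn was affected earlier. This proves (b).

After at most $\Lambda$ picks, the word consists of $O(\Lambda)$ subwords of the initial word, possibly reversed, and $O(\Lambda)$ new pieces. By (ii), every uniform pick is then made among at least $cn_j$ candidates. A pick proportional to local time selects a sojourn with probability at most $C\tau/n_j$. This gives $\varrho_b$. By (ii) again, operation 3 uses on average at most $C(1+L-L')$ picks at each level. The inner local times that are not prescribed have bounded conditional means. Indeed, they belong to sojourns adjacent to uniformly picked crossings, or they are drawn with mean $n^\circ_v/m_v$. Hence $\IE J\le C|B|$. The remaining claims of (c) follow from (i) and exponential tail bounds.
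\end{proof}

\begin{proof}[Proof of Proposition \ref{poisson}]
We first compute the Palm measures. Let $R_B(k)\nu(dB)$ be the expected number of occurrences of $B$ under $\lambda_k$. For typical $k$, \eqref{count} and the marginal densities of the uniform law on a simplex give
\[
R_B(k)=2\prod_{i=0}^rk_{\{j_i,j_{i+1}\}}\prod_{i=1}^r\frac{e^{-\tau_im_{j_i}/n_{j_i}}}{n_{j_i}}\;\big(1+O(\Lambda/n_j)\big).
\]
At $k=\bar k$, the main term is $2\,d\nu^f/d\nu$, by \eqref{nuf}. Set $r_B=\frac12R_B\,d\nu/d\nu^f$ and $\IC_B=\Psi\sum_k{\sf p}(k)r_B(k)\lambda^B_k$. For functions $\Phi$ invariant under reversal of the block and carried by blocks as above,
\begin{equation}\label{campbell}
\IE^*\sum_b\Phi(b,\omega)=\int\nu^f(dB)\;\IC_B[\Phi(B,\omega)] .
\end{equation}
A Taylor expansion gives, for typical $k$,
\[
r_B(k)=1+\sum_e2a_e\frac{k_e-\bar k_e}{\bar k_e}+O(\Lambda/n_j),\qquad\sum_e|a_e|\le C|B| .
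\]
By \eqref{ratio}, ${\sf p}(k-s)/{\sf p}(k)$ has the same expansion with $s_e$ in place of $a_e$. Let each $s_e$ be a random rounding of $a_e$ with mean $a_e$. Define $\IC^s_B=\Psi\sum{\sf p}(k-s)\lambda^B_k$, the sum running over typical $k$. Then $\IC^s_B\le2\IC_B$. Moreover, on typical $k$, the average of $\IC_B^s$ over $s$ is $(1+O(\Lambda/n_j))\IC_B$.

Fix $s$. Let $\mathbb F$ be the measure on sequences of words produced by the first procedure from $\IP^*$. Let $\mathbb B$ be the measure produced by the second from $\IC_B^s$, read backwards. Let $\mathcal S$ be the set of sequences that have a good word at one end at least, and obey the bounds on picks and sizes in (c). By (a) and \eqref{psi}, $d\mathbb F/d\mathbb B=1+O(\Lambda/n_j)$ on $\mathcal S$. By (c), a good initial word leads outside $\mathcal S$ with negligible probability. It follows that $\IC^s_B[\text{good}]\le3$, and that
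\[
\cH^2(\mathbb F,\mathbb B)\le\Lambda/n_j^2+\IP^*[\text{bad}]+2\,\IC_B[\text{bad}].
\]
Given the sequence, the part of $\eta$ that comes from the blocks surviving throughout has the same law under $\mathbb F$ and $\mathbb B$. We compare it with the whole of $\eta$ at each end, omitting the trace of $B$ at the Palm end. For a good word at that end, Lemma \ref{erase} applies by (b), (c) and (iii). Up to a negligible term, it bounds the squared Hellinger distance by
\[
C|B|^2\,n_j^{-2}\sum_{|v-j|\le|B|+2}\wt p_vn_v\le C|B|^3e^{c_1|B|}\,\wt p_j/n_j .
\]
We use the triangle inequality, and then convexity to average over $s$. With $\eta$ omitting $B$ under $\IC_B$, we obtain
\begin{equation}\label{key}
\cH^2(\IC_B\circ\eta^{-1},\IP^*\circ\eta^{-1})\le C|B|^3e^{c_1|B|}\frac{\wt p_j}{n_j}+\frac\Lambda{n_j^2}+C\,\IP^*[\text{bad}]+C\,\IC_B[\text{bad}].
\end{equation}

By Lemma \ref{palm}, \eqref{campbell} and convexity, $\cH^2(\IP^*\circ\eta^{-1},\Pi^f)$ is at most twice the integral of \eqref{key} against $\pi_B\,\nu^f(dB)$, over $|B|\le\log^2N$. On such blocks with $j_0=j$, \eqref{flat} shows that $\nu^f$ is at most $Cn_j$ times the law of a block of the free walk starting from $j$. So by \eqref{beta}, the integral of $\pi_B|B|^3e^{c_1|B|}$ over them is at most $Cn_j\wt p_j$. The last two terms of \eqref{key} contribute at most $N^{3d}\,\IP^*[\text{bad}]$, by \eqref{campbell} and since there are at most $T$ blocks. Hence
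\[
\cH^2(\IP^*\circ\eta^{-1},\Pi^f)\le C\sum_j\wt p_j^{\,2}+\Lambda\sum_{j\text{ near}}\frac{\wt p_j}{n_j}+CN^{3d}\,\IP^*[\text{bad}].
\]
By \eqref{small}, $\IE[1/n_j;\,n_j\ge1]\le\Lambda/n$. Lemma \ref{good} and \eqref{pbar} complete the proof.
\end{proof}

\section{From blocks to interlacements}

We now show that the Poisson process of blocks and the interlacement are close to one and the same Poisson process of shorter pieces. This will yield \eqref{upper}. Until Proposition \ref{hell}, $\ell$ is fixed and regular.

Let $\wt q_t$ be the transition probabilities of the vertical tilted walk. Let $\wt g(x,x')$ be the expected time that the tilted walk on $\IZ^{d+1}$, started at $x=(y,z)$, spends at $x'=(y',z')$. The function $g^f(x,x')=\wt g(x,x')f(z)/f(z')$ is symmetric. Define
\[
\gamma(z,v)=\frac1N\max_{z'\in S_v}\int_0^\infty(1+t/N^2)^{-d/2}\,\wt q_t(z,z')\,dt .
\]

\begin{lemma}\label{green}
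For all $z$, $\sum_{v\text{ \rm near}}\gamma(z,v)^2\le C$. If $j,v$ are near and $z\in S_j$, then $\gamma(z,v)\le C\gamma(jh,v)$ and $n_j\gamma(jh,v)\le Cn_v\gamma(vh,j)$. If in addition $z'\in S_v$, then up to a negligible term
\begin{equation}\label{gup}
\wt g(x,x')\le C\int_0^{N^2}q_t(x,x')\,dt+C\gamma(z,v)/n .
\end{equation}
If moreover $|x-x'|\le CN$, then
\begin{equation}\label{gf}
|g^f(x,x')-g(x,x')|\le\Lambda\,n_j^{-1/2}N^{-1}(1+|x-x'|)^{2-d}+CN^{-c}/n .
\end{equation}
\end{lemma}

\begin{proof}
Put $t_0=N^{2+\theta/3}$. Start within $\frac12N^{\theta/3}$ levels of a near level $j$. By \eqref{flat}, $|V|\le\Lambda/(N\sqrt{n_j})$ within $N^{\theta/3}$ levels of $j$. Off a negligible event, the free walk moves by at most $\Lambda\sqrt{t_0}$ up to time $t_0$, and its total local time on the levels is at most $\Lambda(\sqrt t+t/N)$ for all $t\le t_0$. Until one of these bounds fails, the density \eqref{RN} is $1+o(1)$. So failure is negligible for the tilted walk as well. Up to a negligible term, we thus have for $t\le t_0$
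\begin{equation}\label{heat}
\wt q_t(z,z')\frac{f(z)}{f(z')}=q_t(z,z')\Big(1+O\Big(\frac\Lambda{\sqrt{n_j}}\Big(\frac{\sqrt t}N+\frac t{N^2}\Big)\Big)\Big).
\end{equation}
From a starting point further away, the probability of reaching $S_j$ by time $t_0$ is negligible, by the strong Markov property. For $t>t_0$ we use the Markov property at time $t-t_0$. We also use the Nash inequality, which applies with constants $N^C$ since the conductances lie between $N^{-4d}$ and $N$. This gives, for all $z$ and all $z'\in S_v$ with $v$ near,
\begin{equation}\label{sup}
\wt q_t(z,z')\le C\min\{(1+t\wedge t_0)^{-1/2},\ N^Ct^{-1/2}\}.
\end{equation}

Consider the integral in the definition of $\gamma$. It changes by at most a constant factor when $z$ moves within a near $S_j$, because the walk hits any given point of $S_j$ by time $N^2$ with probability at least $c$. By reversibility the same holds for $z'$, and the two comparisons follow. The $\ell^2$-norm of $\wt q_t(z,\cdot)$ over near heights is at most the square root of \eqref{sup}. By Minkowski's inequality, the $\ell^2$-norm of the integral is at most $CN^{3/2}$. This gives $\sum_v\gamma(z,v)^2\le C$.

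Finally, $\wt g(x,x')=\int_0^\infty q_t(y,y')\wt q_t(z,z')\,dt$. Splitting at $N^2$ gives \eqref{gup}. Splitting at $t_0$, and using \eqref{heat} below $t_0$ and \eqref{sup} above it, gives \eqref{gf}.
\end{proof}

An \emph{excursion} is a maximal piece of trajectory in $D_2\times\IZ$. Its \emph{clump} is its trace on $K^g$, when this is non-empty. Each excursion on $E$ lies within one block, because middle parts avoid $D_2$. The clumps of the interlacement, and those of the Poisson process of blocks with intensity $\nu^f$, are therefore two Poisson cluster processes. The clusters are the trajectories in one case and the blocks in the other. Both processes have the same intensity $\mu$, namely the stationary rate of clumps of the tilted walk.

\begin{proposition}\label{clumps}
The law of each of these two point processes lies within squared Hellinger distance $C\sigma^2$ of $\Pi_\mu$.
\end{proposition}

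\begin{proof}
For good $j$, excursions hitting $K_j$ have rate at most $Cn_jp_j$, by \eqref{relcap}. After the hit, the time needed to leave $D_2$ has an exponential tail on the scale $N^2$. By \eqref{heat}, the vertical displacement then has an exponential tail on the scale $N$, up to a negligible term. The same holds backwards in time. Thus, up to negligible terms,
\begin{equation}\label{rate}
\begin{array}{l}
\text{excursions with a clump stay at near levels, and those}\\
\text{that reach a height in $S_v$ have rate at most }Cn_v\wt p_v .
\end{array}
\end{equation}

The \emph{root} of such an excursion is its last position outside $D_1\times\IZ$ before it first hits $K^g$. Let $I(x',w)$ be the rate at which the walk at $x'$ enters $D_1\times\IZ$, hits $K^g$ before leaving it, and has trace $w$ up to its exit from $D_2\times\IZ$. By reversibility, the rate $\mu(x',w)$ of excursions with root $x'$ and clump $w$ is $u(z')I(x',w)$ times the probability of leaving $D_2\times\IZ$ from $x'$ before hitting $K^g$. This probability is at least $c$, as one sees from the horizontal walk alone.

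Start the tilted walk at $x$ outside $D_2\times\IZ$, and let $\chi_x(w)$ be the expected number of clumps equal to $w$. In the case of blocks, we count only those whose root is visited before the end $\mathsf T$ of the first marked crossing begun after time $0$. Let $\hat g(x,x')$ be the expected time spent at $x'$, again before $\mathsf T$ in the case of blocks. Then
\begin{equation}\label{chi}
\chi_x(w)\le C\sum_{x'}\frac{\hat g(x,x')}{u(z')}\,\mu(x',w).
\end{equation}
The horizontal distance from $x$ to a root $x'$ is at least $cN$. So for interlacements, $\hat g(x,x')\le C\gamma(z,v)/n$ when $z'\in S_v$. For blocks, the same bound holds at near $v$ with $e^{-c|v-z/h|}$ in place of $\gamma(z,v)$. Indeed, given $\mathcal Z$, the probability that $Y_t=y'$ is at most $CN^{-d}$. Each step near $v$ spends a mean time at most $CN$ at height $z'$, and the number of steps before $\mathsf T$ has a geometric tail. This substitute for $\gamma$ satisfies the first three bounds of Lemma \ref{green}, up to negligible terms, and we denote it by the same letter. In both cases $\hat g/u\le N^C$ everywhere, so the negligible terms in \eqref{rate} remain negligible.

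Since $u(z')$ has order $n_v/n$, \eqref{rate}, \eqref{chi} and the Cauchy--Schwarz inequality give, up to negligible terms and for all $x$,
\begin{gather}
\sum_w\chi_x(w)\le C\sum_{v\text{ near}}\gamma(z,v)\wt p_v\le C\sigma\le\tfrac14,\label{half}\\
\epsilon_x^2:=\sum_w\frac{\chi_x(w)^2}{\mu(w)}\le C\sum_{v\text{ near}}\gamma(z,v)^2\frac{\wt p_v}{n_v}\le CN^{-\theta}.\label{eps}
\end{gather}

Consider an excursion with a clump, entering from $x_-$ and exiting to $x_+$. Let $\zeta$ be the point process of the other clumps in its cluster. These are among the clumps counted above for two independent walks, started at $x_+$ and, in reversed time, at $x_-$. By \eqref{half}, $\zeta=0$ with probability at least $1/4$, and the number of its points has a geometric tail. Hence the clusters with a single clump form a Poisson process $\eta_1$ with intensity at least $\mu/4$, independent of the other clusters.

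By the Mecke formula, the reduced Palm version of the cluster process is the process itself plus an independent $\zeta$. So Lemma \ref{palm} bounds the squared distance to $\Pi_\mu$ by twice the integral of $\cH^2(\eta_1+\zeta,\eta_1)$ against the rate of excursions with a clump. At negligible cost, we set $\zeta=0$ when it has more than $\log^2N$ points. Order $m$ points of $\zeta$ in time, and apply the strong Markov property at the ends of their excursions. With \eqref{eps} and Minkowski's inequality, this gives
\[
\|\zeta^{(m)}\|\le(m+1)!\;(\epsilon_{x_+}+\epsilon_{x_-})\,C^mN^{-(m-1)\theta/2}.
\]
Lemma \ref{add} then yields $\cH^2(\eta_1+\zeta,\eta_1)\le C(\epsilon_{x_+}^2+\epsilon_{x_-}^2)$. By \eqref{rate}, \eqref{eps} and Lemma \ref{green}, the integral is at most
\[
C\sum_{j,v\text{ near}}\wt p_j\wt p_v\,\gamma(jh,v)^2\frac{n_j}{n_v}\le C\sum_{j,v\text{ near}}\wt p_j\gamma(jh,v)\;\wt p_v\gamma(vh,j)\le C\sigma^2 .
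\]
The negligible terms are absorbed because $\sigma\ge c/n$.
\end{proof}

Let $t_*$ be the start of the middle part of the second marked crossing. We write $P'$ for the law of $(\ell,K\setminus X_{[t_*,T]})$, and $Q$ for that of $(\ell,K\cap\cV^f)$.

\begin{proposition}\label{hell}
$\cH^2(P',Q)\le C\sigma^2+CN^{3\theta}\bar p$.
\end{proposition}
\begin{proof}
By Propositions \ref{poisson} and \ref{clumps}, it suffices to show that what they leave out hits $K$ with probability at most $CN^{3\theta}\bar p$. Blocks of size greater than $\log^2N$ are negligible, both for the walk and for the Poisson process.

For the walk we use Lemma \ref{steps}. Off a negligible event, all steps up to time $T$ have $s_i\le\Lambda$. The steps after the last block of the word then number at most $\Lambda$, and start within $\Lambda$ levels of $Z_T$. Since $P[Z_T\in S_j]\le C/n$, they hit $K$ with probability at most $\Lambda\bar p$. The set $K\setminus K^g$ can only be hit by steps from levels $j$ that are not good. There are at most $\Lambda N^\theta$ steps from such a level. By \eqref{small}, $j$ is visited but not good with probability at most $CN^\theta/n$. These steps contribute at most $\Lambda N^{2\theta}\bar p$.

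The interlacement hits $K_j$ with conditional probability at most $\capa^f(K_j)$, which we bound by \eqref{relcap}. Let $j$ be not good. The bound is $CN^\theta p_j$ if a level within $3$ of $j$ is visited, and $CN^{-4d}np_j$ otherwise. By \eqref{regular} and \eqref{small}, the first case has probability at most $CN^\theta/n$. Summing over $j$ completes the proof.
\end{proof}

\begin{proof}[Proof of \eqref{upper}]
By Lemma \ref{steps}, the walk hits $K$ before $t_*$ with probability at most $C\wt p_0\le C\sigma$. So $\Delta(K)\le C\sigma+C(N^{3\theta}\bar p)^{1/2}$. The first bound on $\bar p$ in \eqref{pbar}, with $\theta=1/100$, gives the first claim. The second bound, with $\theta\le\ve/2$, gives the second claim.
\end{proof}

\begin{remark}\label{recover}
To recover Theorem 0.1 of \cite{Sz1}, let $K=\bigcup_{i\le M}(x_i+F_i)$ with fixed finite sets $F_i$. Assume that the mutual distances of the $x_i$ diverge and that their heights $z_i$ are $O(N^d)$. After a horizontal translation, $K\subseteq\mathcal C$ for suitable $\delta$ and $\rho$, and $\sigma(K)\le C(F_1,\dots,F_M)/n$. By \eqref{gup} and \eqref{gf}, together with \eqref{relcap} for windows at levels that are not good, $\capa^f(K)-\sum_iu(z_i)\capa(F_i)\to0$ in probability. The $u(z_i)$ differ from $L^{z_i}_T/N^d$ by $o(1)$ in probability, and converge jointly to Brownian local times. This gives the limits of the Laplace functionals (4.1) of \cite{Sz1}. Discrete time and random $T_N$ follow by monotonicity, as in that paper.
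\end{remark}

\section{Denouement: the lower bound}

In this section we prove \eqref{lower}, with $\theta=1/100$. Since $\Delta$ is increasing in $K$, we may first thin the set. The extraction below is of the kind used in \cite{AS}.

In each slab $\{jh\le z<(j+1)h\}$, keep only the part $F$ of $K$ lying in one cube of side $h$. We choose the cube so that $F$ carries a fixed fraction of the capacity of $K$ in the slab. Let $e$ be the equilibrium measure of $F$ and $g_0=g(0,0)$. Retain each $x\in F$ independently with probability $g_0e(x)\le1$. Then discard $x$ if the sum of $g(x,y)$ over the other retained $y$ exceeds $2g_0$. By Markov's inequality, at least $g_0\capa(F)/2$ points remain on average. With the maximum principle, we obtain $U_j\subseteq F$ such that $|U_j|\ge c\capa(F)$ and
\begin{equation}\label{sparse}
\sup_a\sum_{x\in U_j}g(a,x)\le C .
\end{equation}
All subsets of $U_j$ have capacity comparable to their cardinality. Removing points one at a time if necessary, we arrange that $U=\bigcup U_j$ satisfies $c(\sigma(K)\wedge1)\le\sigma(U)\le\sigma_0$. From now on $K=U$, and we redefine $p_j=|U_j|/n$. Thus $\sum p_j^2$ still has order $\sigma^2$.

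For $a=(y,z)$ and $x=(y',z')$ in $E$, define
\[
G(a,x)=\int_0^\infty\big(q^\IT_t(y,y')-N^{-d}\big)q_t(z,z')\,dt,\qquad\Gamma(a,x)=G(a,x)+N^{-d}g''(z,z').
\]
Here $g''\le h$ is the Green function of $Z$ killed on the levels. Let $\phi_j(x)$ be the weights of the affine interpolation between levels at height $z'$. Write $\mathcal L$ for the generator of $X$. Then
\begin{equation}\label{laplace}
-\mathcal L\Gamma(\cdot,x)=1_{\{x\}}-N^{-d}\sum_j\phi_j(x)1_{\IT\times\{jh\}},
\end{equation}
and $\Gamma(\cdot,x)$ sums to zero over each $\IT\times\{jh\}$. Heat kernel bounds show that $G$ and $\Gamma$ are at most $C(1+|a-x|)^{1-d}e^{-c|z-z'|/N}$ in absolute value. Their discrete gradients in $a$ obey the same bound with exponent $-d$.

\begin{lemma}\label{const}
There are $\kappa_0(d)>0$ and $\mathfrak m_d\ne0$ such that, for $\kappa\le\kappa_0$ and $x,y$ in one $U_j$,
\[
|n\,(\Gamma(x,y)-g(x,y))-\mathfrak m_d|\le|\mathfrak m_d|/2 .
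\]
\end{lemma}
\begin{proof}
Write $q^\IT_t$ as a sum over periodic images. The local limit theorem and dominated convergence show that $n(G-g)(x,y)$ is uniformly close to a continuous function of $(x-y)/N$ near the origin. With $\vartheta(r)=\sum_{k\in\IZ}e^{-\pi k^2r}$, its value $\mathfrak m_d$ at $0$ satisfies
\begin{align*}
4\pi\mathfrak m_d&=\int_0^\infty\big(\vartheta(r)^d-r^{-d/2}-1\big)r^{-1/2}dr\\
&=\int_1^\infty\big(\vartheta(r)^d-1\big)\big(r^{-1/2}+r^{(d-3)/2}\big)dr-2-\frac2{d-1}.
\end{align*}
The second line uses $\vartheta(1/r)=\sqrt r\,\vartheta(r)$, and it increases with $d$. Since $nN^{-d}g''\le\kappa$, it remains to check that $\mathfrak m_{11}<0<\mathfrak m_{12}$.

Put $I(a)=\int_1^\infty e^{-\pi r}r^adr$, so that $I(a)=(e^{-\pi}+aI(a-1))/\pi$ and $I(-\frac12)={\rm erfc}(\sqrt\pi)$. One finds $0.0121<I(-\frac12)<0.0122$, $I(4)<0.0621$ and $I(\frac92)>0.0823$. For $d=12$, the last integral in the display is at least $24(0.0121+0.0823)>2.26>2+\frac2{11}$. For $d=11$ and $r\ge1$, we have $\vartheta^{11}-1\le22e^{-\pi r}+290e^{-2\pi r}$. It suffices to check this at $r=1$, where $\vartheta(1)<1.08644$, because the power series in $e^{-\pi r}$ has non-negative coefficients. The integral is then at most
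\[
22\,(0.0122+0.0621)+290\,e^{-2\pi}\Big(\frac1{2\pi}+\frac1{2\pi-4}\Big)<2 .\qedhere
\]
\end{proof}

Let $F\subseteq U_j$ have one or two points. Choose $e_F$ so that $\psi_F=\sum_{x\in F}e_F(x)\Gamma(\cdot,x)$ equals $1$ on $F$. By Lemma \ref{const}, the $e_F(x)$ lie between two positive constants. By \eqref{laplace}, $\mathcal L\psi_F=r_F$ off $F$, where $r_F=N^{-d}\sum_{x,v}e_F(x)\phi_v(x)1_{\IT\times\{vh\}}$. Define
\[
m^F_t=1\{X_{[0,t]}\cap F=\emptyset\}\exp\Big\{\int_0^tr_F(X_s)\,ds\Big\}.
\]
With sums running over ordered pairs, put
\[
\Sigma_j(t)=\sum_{x\in U_j}(m^x_t-1),\qquad\Phi_j(t)=\sum_{x\ne y\in U_j}(m^{xy}_t-m^x_t-m^y_t+1).
\]
We omit the time when it equals $T$. At time $T$ these variables are functions of $\ell$ and of the vacant set, so they are also defined under $P'$ and $Q$. Our statistic is
\begin{equation}
\Phi=1\{\ell\text{ regular}\}\;\frac1n\sum_{j\text{ good}}\Phi_j .
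\end{equation}

Let $W_j$ denote any variable $C\exp\{C(n_j+n_{j+1})/n\}$. Its moments are bounded uniformly in $j$ and $N$. We have $e_{xy}(x)=e_x(x)+O(|\Gamma(x,y)|)$, and hence $m^{xy}=m^xm^y+O(W_j|\Gamma(x,y)|)$. By \eqref{sparse}, the variables $C_x=\sum_{y\in U_j\setminus\{x\}}(m^{xy}e_{xy}(x)-m^xe_x(x))$ satisfy
\begin{equation}\label{Cx}
|C_x(t)|\le W_j(1+|\Sigma_j(t)|).
\end{equation}
In the same way,
\begin{equation}\label{flip}
\text{removing $k$ points from the vacant set changes $\Phi_j$ by at most }W_jk^2(1+|\Sigma_j|).
\end{equation}

\begin{lemma}\label{walk}
Under $P$ and under $P'$, $|\IE\Phi|\le CN^{-c}$ and $\|\Phi\|_4\le C\sigma+CN^{-c}$. Moreover, the two versions of $\Phi$ built from the same walk differ by at most $CN^{-c}$ in $L^4$.
\end{lemma}

\begin{proof}
We start with $P$ and with the full sum $\Phi^{\rm all}=n^{-1}\sum_j\Phi_j$. Since $1-\psi_F$ vanishes on $F$,
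\begin{equation}\label{mart}
m^F_t\big(1-\psi_F(X_t)\big)+\int_0^tm^F_s\,(r_F\psi_F)(X_s)\,ds\quad\text{is a martingale.}
\end{equation}
Its jumps are $-m^F_{t-}(\psi_F(X_t)-\psi_F(X_{t-}))$. Its mean is $1$, because $\psi_F$ sums to zero on $\IT\times\{0\}$.

The function $r_F\psi_F$ sums to zero on every horizontal plane. So it equals $-\mathcal L\psi'$, with $\psi'=\sum_aG(\cdot,a)(r_F\psi_F)(a)$. The bounds on $G$ and $\Gamma$ give $\|\psi'\|_\infty\le CN^{-d}\log N$. Integrate by parts against the increasing exponential in $m^F$, up to the hitting time of $F$. This shows that the integral in \eqref{mart} has mean $O(N^{-d}\log N)$. Also $\|\psi_F(X_T)\|_2\le CN^{1/2-d}$, since $X_T$ has point probabilities at most $CN^{-2d}$. Hence $|\IE m^F_T-1|\le CN^{1/2-d}$, and $|\IE\Phi^{\rm all}|\le CN^{-1/2}\sigma^2$.

For the moments, let $\mathcal A_j$ be the sum of $(\sum_{x\in U_j}(1+|X_{t-}-x|)^{-d})^2$ over the jump times $t\le T$. Let
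\[
\mathcal B_j=N^{-d}\int_0^T1\{Z_t=jh\text{ or }(j+1)h\}\sum_{x\in U_j}|\Gamma(X_t,x)|\,dt .
\]
From any starting point, the mean time spent at a given site before $T$ is at most $C$. Moreover $\sum_a(1+|a-x|)^{-d}(1+|a-y|)^{-d}\le Cg(x,y)$. By \eqref{sparse} and Khasminskii's lemma, $\|\mathcal A_j\|_q\le C(q)|U_j|$ and $\|\mathcal B_j\|_q\le C(q)p_j$ for each $q$.

Sum \eqref{mart} over the singletons of $U_j$. This writes $\Sigma_j(t)$ as a martingale with quadratic variation at most $W_j\mathcal A_j$, plus a term bounded by $W_j(1+\mathcal B_j)$. The Burkholder--Davis--Gundy inequality gives, for $\Sigma_j^*=\sup_{t\le T}|\Sigma_j(t)|$,
\begin{equation}\label{Sj}
\|\Sigma^*_j\|_q\le C(q)\,|U_j|^{1/2}.
\end{equation}
Next combine the martingales \eqref{mart} as in the definition of $\Phi_j$. We find that $\Phi_j(t)-2\sum_xC_x(t)\Gamma(X_t,x)$ is a martingale plus a term bounded by $W_j|U_j|\mathcal B_j$. The jumps of this martingale are $-2\sum_xC_x(t-)(\Gamma(X_t,x)-\Gamma(X_{t-},x))$.

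We sum over $j$ and divide by $n$. The terms involving $\mathcal B_j$ have $L^4$-norm at most $C\sigma^2$. By \eqref{Cx} and the exponential decay of $\Gamma$, the terms $C_x\Gamma$ at times $0$ and $T$ are at most $n^{-1}\max_jW_j(1+\Sigma_j^*)$. By \eqref{Sj} with large $q$,
\begin{equation}\label{max}
\big\|n^{-1}\max_jW_j(1+\Sigma^*_j)\big\|_4\le Cn^{-3/8}.
\end{equation}
By the exponential decay of the gradient and the Cauchy--Schwarz inequality, the martingale has quadratic variation at most $n^{-2}\sum_jW_j(1+\Sigma_j^*)^2\mathcal A_j$. This has $L^2$-norm at most $C\sigma^2$. Hence $\|\Phi^{\rm all}\|_4\le C\sigma+CN^{-c}$.

It remains to pass to $\Phi$. By \eqref{sparse} and Khasminskii's lemma, off a negligible event the walk visits at most $\Lambda$ points of $U$ in each time interval of length $N^2$ before $T$. If $j$ is not good, it thus visits at most $N^{2\theta}$ points of $U_j$. Also $m^F=1\{F\text{ vacant}\}+O(N^\theta/n)$ for $F\subseteq U_j$. So $|\Phi_j|/n\le CN^{4\theta}(n^{-1}+p_j^2)$, and $\Phi_j=0$ unless level $j$ or $j+1$ is visited. By \eqref{regular} and \eqref{small}, $\|\Phi-\Phi^{\rm all}\|_4\le CN^{4\theta}(N^\theta/n)^{1/4}\le CN^{-c}$. Finally, off a negligible event at most $\Lambda$ points of $U$ are visited before $t_*$. The claims about $P'$ follow from \eqref{flip} and \eqref{max}.
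\end{proof}

\begin{lemma}\label{inter}
If $\kappa\le\kappa_0$, then under $Q$, $|\IE\Phi|\ge c\sigma^2-CN^{-c}$ and $\|\Phi\|_4\le C\sigma+CN^{-c}$.
\end{lemma}

\begin{proof}
Fix a regular $\ell$ and a good $j$. Let $\hat u(x)=N^{-d}\sum_v\phi_v(x)L^{vh}_T$, and let the subscript $F$ denote restriction of a kernel to $F\times F$. Then
\[
\IE[m^F|\ell]=\exp\big\{\langle1,\Gamma_F^{-1}\hat u\rangle-\langle f,(g^f_F)^{-1}f\rangle\big\}.
\]
Write the exponent as $a_x$ for $F=\{x\}$, and as $a_x+a_y+b_{xy}$ for $F=\{x,y\}$. Put $\epsilon=\Lambda(n^{-1}+n^{-1/2}N^{-1})$. By \eqref{regular}, $\hat u(x)-f(x)^2$ and $(f(x)-f(y))^2$ are $O(\Lambda/n)$ on $U_j$. By Lemma \ref{const} and \eqref{gf}, the diagonal entries of both kernels differ from $g_0$ by $O(\epsilon/u(x))$. Inverting the matrices gives $a_x=O(\epsilon)$ and
\[
b_{xy}=-\frac{(u(x)+u(y))\,(\Gamma(x,y)-g^f(x,y))}{(g_0+\Gamma(x,y))(g_0+g^f(x,y))}+O\big(\epsilon\,g(x,y)\big).
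\]
The pair $x,y$ contributes $(e^{a_x}-1)(e^{a_y}-1)+e^{a_x+a_y}(e^{b_{xy}}-1)$ to $\IE[\Phi_j|\ell]$. By Lemma \ref{const} and \eqref{gf}, this is a term with the sign of $-\mathfrak m_d$ and of order $u(jh)/n$, plus an error bounded by a constant times
\[
\epsilon^2+\epsilon\,g(x,y)+\Lambda n^{-1/2}N^{-1}|x-y|^{2-d}.
\]
Sum the errors over pairs and over $j$, and divide by $n$. We use \eqref{sparse} and $\sum p_j\le C\sqrt n$. The first two errors give at most $C(n\epsilon^2+\sqrt n\,\epsilon)\le CN^{-c}$. For the third, split at $|x-y|=N^{3/4}$. This gives at most
\[
\Lambda n^{-1/2}\sum_jp_j\big(N^{-1/4}+p_jN^{(d-2)/4}\big)\le CN^{-c}.
\]
There are $|U_j|(|U_j|-1)$ pairs in $U_j$. Therefore, up to an error $O(N^{-c})$, $\IE[\Phi|\ell]$ has the sign of $-\mathfrak m_d$ and the order of $\sum_{j\text{ good}}u(jh)p_j^2$. Since $|jh|\le\rho N^d+h$, we have $\IE[u(jh);\,j\text{ good},\,\ell\text{ regular}]\ge c$. This proves the first claim, and it bounds the $L^4$-norm of $\IE[\Phi|\ell]$ by $C\sigma^2+CN^{-c}$.

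Applying \eqref{poincare} to a centered variable and to its square gives, conditionally on $\ell$,
\begin{equation}\label{four}
\|\Phi-\IE\Phi\|_4^4\le C\,\IE\Big(\int(D\Phi)^2\Big)^2+C\,\IE\int(D\Phi)^4 .
\end{equation}
The integrals are over trajectories, against the intensity measure of the interlacement. Let $U'$ be the union of the $U_j$ with $j$ good. By \eqref{gup} and \eqref{sparse}, $\sum_{x'\in U'}\wt g(x,x')\le C$ for $x\in U'$. Let $k$ be the number of points of $U'$ on a trajectory. Decompose at the first visit to $x\in U_j\subseteq U'$, and use Khasminskii's lemma. The integral of $k^q$ over the trajectories through $x$ is then at most $C(q)u(x)$.

We first apply \eqref{four} to $\Sigma_j$, whose mean is $O(\epsilon|U_j|)$. This gives $\IE[\Sigma_j^4|\ell]\le W_j|U_j|^2$. Next, by \eqref{flip}, for $q=2,4$,
\[
\int|D\Phi|^q\le n^{-q}\sum_{j\text{ good}}W_j|U_j|(1+|\Sigma_j|)^q .
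\]
So the right side of \eqref{four} is at most $(\sum_jW_jp_j^2)^2+n^{-1}\sum_jW_jp_j^3$. Averaging over $\ell$ proves the second claim.
\end{proof}

\begin{proof}[Proof of \eqref{lower}]
We may assume $\sigma\ge N^{-c'}$, with $c'>0$ as small as we please. Lemmas \ref{walk} and \ref{inter} and Proposition \ref{hell} then give
\[
|\IE_P\Phi-\IE_Q\Phi|\ge c\sigma^2,\qquad\cH(P',Q)\le C\sigma,\qquad\|\Phi\|_4\le C\sigma\ \text{ under }P,P',Q .
\]
Write $\Phi=\Phi^{(1)}+\Phi^{(2)}$, where $\Phi^{(1)}$ is $\Phi$ truncated to $[-R\sigma,R\sigma]$. The means of $\Phi^{(1)}$ under $P$ and $Q$ differ by at most $2R\sigma\Delta(U)$. The variable $\Phi^{(2)}$ is a $1$-Lipschitz function of $\Phi$. So its means under $P$ and $P'$ differ by $o(\sigma^2)$, by Lemma \ref{walk}. Its $L^2$-norm under $P'$ and $Q$ is at most $C\sigma/R$. By the Cauchy--Schwarz inequality,
\[
|\IE_{P'}\Phi^{(2)}-\IE_Q\Phi^{(2)}|\le\cH(P',Q)\,\big(\|\Phi^{(2)}\|_{L^2(P')}+\|\Phi^{(2)}\|_{L^2(Q)}\big)\le C\sigma^2/R .
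\]
Taking $R$ to be a large constant gives $\Delta(U)\ge c\sigma$. This proves \eqref{lower}, and Theorem \ref{main} follows.
\end{proof}

\begin{remark}
Some questions remain. The theorem does not give the exact order of $\Delta(K)$ when $\sigma(K)$ is below a small negative power of $N$. The lower bound uses a fine mesh, because the term $N^{-d}g''$ in $\Gamma$ is non-negative and could cancel $\mathfrak m_d$, which is negative for $d\le11$. We also do not address the picture around the position of the walk at the disconnection time, which was asked about in Remark 4.3 of \cite{Sz1}.
\end{remark}

\end{document}
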